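\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\gm}{gm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SU}{SU}

\title{Cycles that admit periodic two-state quantum walks}
\author{Claude}
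\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all $2\times2$ unitary coins for which the coined quantum walk on a cycle is periodic.
Apart from diagonal and antidiagonal coins, such coins exist only on the cycles of length $2,3,4,5,6,8$ and $10$.
These are the lengths found by Tregenna, Flanagan, Maile and Kendon in 2003, and it has been open whether there are others.
As an application, we show that a coin with four nonzero entries never gives perfect state transfer between non-adjacent vertices of a cycle, unless the cycle has length $4$.
We also settle the periodicity question for all translation-invariant two-state walks with nearest-neighbor steps, where exactly one further length, namely $7$, appears.
The starting point is that the traces of the Fourier blocks of a periodic walk are algebraic integers.
This controls the denominators of the coin, which we then compare with the sizes of its Galois conjugates.
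\vspace{8pt}\\
{\it Keywords:} quantum walk, periodicity, perfect state transfer, cycle graph, cyclotomic field\\
{\it MSC 2020 subject classifications:} 05C50; 11R18; 81Q99
\end{abstract}

\section{Introduction}\label{s1}

A quantum walk on a finite graph evolves unitarily, and it may happen that every state returns exactly to itself after a fixed number of steps.
This phenomenon is called periodicity.
It is closely related to perfect state transfer, in which a walker located at one vertex is later found at another vertex with probability $1$.
See \cite{KT} for a survey of both.

This paper concerns the most basic model on a finite graph, the walk on a cycle $C_N$ driven by a fixed $2\times 2$ unitary coin \cite{AAKV}.
Travaglione and Milburn \cite{TM} noticed that the Hadamard walk on $C_4$ is periodic.
Tregenna, Flanagan, Maile and Kendon \cite{TFMK} then varied the coin and found periodic walks for $N=2,3,4,5,6,8,10$.
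Whether these are all is recorded as open in Section~2.3 of Kendon's review \cite{K}.
Dukes \cite{D} found further coins for the same lengths.
Konno, Shimizu and Takei \cite{KST} proved that the Hadamard walk is periodic only for $N=2,4,8$.
Table~\ref{t1} lists these works.
As far as we know, no length has previously been excluded for all coins.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Coins & Result & Ref.\\
\hline\hline
Hadamard & periodic for $N=4$ & \cite{TM}\\ \hline
General & examples for $N=2,3,4,5,6,8,10$ & \cite{TFMK}\\ \hline
General & more examples for the same $N$ & \cite{D}\\ \hline
Hadamard & periodic only for $N=2,4,8$ & \cite{KST}\\ \hline
\end{tabular}
\caption{Earlier results on periodic two-state walks on $C_N$}\label{t1}
\end{table}

We answer this question and list all periodic coins.
We first fix the notation needed to state the results.
Let $N\ge2$, and identify the vertex set of $C_N$ with $\Z_N$.
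Let $T$ be the operator on $\C^{\Z_N}$ with $Te_v=e_{v+1}$, and let $e_R,e_L$ be the standard basis of $\C^2$.
A \emph{coin} is a $2\times2$ unitary matrix $H$.
The \emph{coined walk} on $C_N$ is the unitary operator
\[
U_N=\bigl(T\otimes e_Re_R^*+T^{-1}\otimes e_Le_L^*\bigr)(I\otimes H)
\]
on $\C^{\Z_N}\otimes\C^2$.

\begin{defi}
A walk is \emph{periodic} on $C_N$ if $U_N^\tau$ is a scalar matrix for some $\tau\ge1$.
It \emph{transfers} a vertex $v$ to a vertex $w$ at time $t\ge1$ if $U_N^t(e_v\otimes\psi)=e_w\otimes\psi'$ for some unit vectors $\psi,\psi'\in\C^2$.
\end{defi}

A transfer with $v\ne w$ is perfect state transfer in which the initial and final coin states may be chosen freely.
We also allow $v=w$.
Neither notion changes when $H$ is multiplied by a scalar of modulus one, so we always take
\[
H=\begin{pmatrix}\alpha&\beta\\-\ol\beta&\ol\alpha\end{pmatrix}\in\SU(2),
\qquad\text{and put}\quad \rho=|\alpha|^2 .
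\]
If $\rho=0$ or $\rho=1$, then the walker only oscillates or moves at constant speed, and periodic examples exist for every $N$ \cite{D}.
We call the coin \emph{non-trivial} if $0<\rho<1$.
Let $\zeta_n=e^{2\pi i/n}$, and let
\[
\K=\{2\cos r\pi\mid r\in\Q\}.
\]
Our first main theorem is the following.

\begin{thm}\label{M1}
The coined walk with a non-trivial coin is periodic on $C_N$ if and only if one of the following holds.
\begin{enumerate}
\item $N=2$ and $2\re\alpha\in\K$.
\item $N=4$ and $2\re\alpha,\ 2\im\alpha\in\K$.
\item $N\in\{3,6\}$, $\alpha^3\in i\R$ and $\sqrt{3\rho}\in\K$.
\item $N\in\{3,6\}$ and $\alpha=\zeta_6^j\,(3\pm i\sqrt{15})/6$ for some integer $j$.
\item $N=8$ and $\alpha^4=\pm\frac14$.
\item $N\in\{5,10\}$, $\alpha^5\in i\R$ and $\rho=(5\pm\sqrt5)/10$.
\end{enumerate}
In particular, no non-trivial coin gives a periodic walk for $N=7$, $N=9$ or $N\ge11$.
\end{thm}

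Coins of the types (i)--(iii), (v) and (vi) appear in \cite{TFMK,D}, and the main content of the theorem is that the list is complete.
The coins in (iv) seem to be new.
For them the argument of $\alpha$ is an irrational multiple of $\pi$.
They are therefore not visible in the convention of \cite{D}, where the upper left entry of the coin is real and $U_N^\tau=I$ is required.

Perfect state transfer on small cycles and their variants was searched for with particular coins in \cite{BPAK}.
Our second main theorem decides it on cycles, for every non-trivial coin and every coin state.

\begin{thm}\label{M2}
Let $N\ge3$ and $N\ne4$.
The coined walk on $C_N$ with a non-trivial coin transfers $v$ to $w$ at time $t$ if and only if one of the following holds.
\begin{enumerate}
\item $w=v$, and $U_N^t$ is scalar.
\item $w=v\pm1$, and $U_N^{t-1}$ or $U_N^{t+1}$ is scalar.
\end{enumerate}
In particular, perfect state transfer never occurs between non-adjacent vertices, and for $N=7$, $N=9$ or $N\ge11$ there is no transfer at any time $t\ge2$.
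\end{thm}

The length $4$ is a true exception, as Example~\ref{ex4} recalls.
Finally, we drop the special form of the walk.
A \emph{two-state walk} is a Laurent polynomial $U(z)=A_{-1}z^{-1}+A_0+A_1z$ with $2\times2$ complex coefficients such that $U(z)$ is unitary whenever $|z|=1$.
It acts on every cycle by
\[
U_N=T^{-1}\otimes A_{-1}+I\otimes A_0+T\otimes A_1 .
\]
The coined walk is the case $U(z)=\diag(z,z^{-1})H$, and the split-step walks of \cite{KRBD} are further examples.

\begin{thm}\label{M3}
Let $N\ge2$.
There is a two-state walk that is periodic on $C_N$ but not on all cycles if and only if $N\le8$ or $N=10$.
\end{thm}

Our approach follows the idea of Kubota and Yoshino \cite[Lemma~9.1]{KY}, who classified the circulant graphs of valency at most $4$ with perfect state transfer in Grover walks.
They use the fact that twice the real part of each relevant eigenvalue of the walk is an algebraic integer, and they test this condition in a cyclotomic field.
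Integrality in cyclotomic fields was applied earlier to particular three-state walks on cycles by Kajiwara, Konno, Koyama and Saito \cite{KKKS}.
In both works the eigenvalues are given explicitly, whereas our coin is an unknown continuous parameter.
We therefore solve for the coin in terms of the algebraic integers, and we estimate norms instead of expanding in an integral basis.
Some finite upper bound on $N$ could also be derived from the theorem of Beukers and Smyth \cite{BS} on torsion points of plane curves, but that theorem does not give the exact lists.
We borrow their method in Section~\ref{s:odd}.

\section{Preliminaries}

This section collects standard facts on Fourier transforms and cyclotomic fields.
We write $\mu_n$ for the group of $n$-th roots of unity.
For $\Psi\in\C^{\Z_N}\otimes\C^2$ and $z\in\mu_N$, put $\hat\Psi(z)=\sum_{v}\Psi(v)z^v\in\C^2$.
This transform is invertible, and it turns $U_N$ into multiplication by $U(z)$.

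\begin{lem}\label{fourier}
Let $U(z)$ be a two-state walk with $\det U(1)=1$.
It is periodic on $C_N$ if and only if all eigenvalues of the matrices $U(z)$ $(z\in\mu_N)$ are roots of unity.
In particular, a coined walk is periodic on $C_N$ if and only if
$\alpha z+\ol\alpha z^{-1}\in\K$ for all $z\in\mu_N$.
\end{lem}

\begin{proof}
If $U_N^\tau=\gamma I$, then $U(z)^\tau=\gamma I$ for all $z\in\mu_N$.
The determinant at $z=1$ gives $\gamma^2=1$, so the eigenvalues are roots of unity.
The converse holds because unitary matrices are diagonalizable.
A matrix in $\SU(2)$ has eigenvalues $u,u^{-1}$, and $u$ is a root of unity exactly when the trace $u+u^{-1}$ lies in $\K$.
For a coined walk we have $\tr U(z)=\alpha z+\ol\alpha z^{-1}$.
\end{proof}

Let $F$ be the union of all cyclotomic fields, and let $\G$ be its Galois group over $\Q$.
Since $\G$ is abelian, every $\sigma\in\G$ commutes with complex conjugation.
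Thus $\sigma$ maps real elements to real elements, and $\sigma(|\xi|^2)=|\sigma\xi|^2$ for $\xi\in F$.
The set $\K$ consists of algebraic integers of $F$.
It is contained in $[-2,2]$, and it is stable under $\G$ and under negation.

For $\xi\in F$, choose a cyclotomic field $E$ containing $\xi$, and define
\[
\gm(\xi)=|N_{E/\Q}(\xi)|^{1/[E:\Q]} .
\]
This is the geometric mean of the absolute values of the conjugates of $\xi$.
It does not depend on $E$, and it is multiplicative.
For $n\ge2$ we put $h(n)=\gm(1-\zeta_n)$.
The following facts can be found in Chapters~1 and~2 of \cite{W}.

\begin{lem}\label{facts}
Let $\xi\in F$ be an algebraic integer, and let $n\ge2$.
\begin{enumerate}
\item If $\xi\ne0$, then $\gm(\xi)\ge1$. In particular, if $|\sigma\xi|<1$ for all $\sigma\in\G$, then $\xi=0$.
\item \textup{(Kronecker)} If $|\xi|=1$, then $\xi$ is a root of unity.
\item If $n$ is not a prime power, then $h(n)=1$.
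If $n$ is a power of a prime $p$, then $h(n)=p^{1/\varphi(n)}$.
In this case the numbers $1-\zeta_n^j$ with $p\nmid j$ differ by unit factors, and $(1-\zeta_n)^{\varphi(n)}/p$ is a unit.
\end{enumerate}
\end{lem}

The function $p^{1/(p-1)}$ decreases with $p$, and $h(n)\le3^{1/6}$ if $n\geq 8$ is a proper prime power.
Hence we have
\begin{equation}\label{hvalues}
h(4)=\sqrt2,\qquad h(5)=5^{1/4},\qquad h(n)\le7^{1/6}<\sqrt2\quad(n\ge6).
\end{equation}

\section{Necessary conditions from algebraic integers}

In this section, we express the parameters of a periodic walk by algebraic integers.
We allow a constant term in the trace, since it will be needed for Theorem~\ref{M3}.

\begin{defi}
For $B\in\R$ and $\alpha\in\C$, put
\[
x(z)=B+\alpha z+\ol\alpha z^{-1}.
\]
The pair $(B,\alpha)$ is \emph{$N$-admissible} if $x(z)\in\K$ for all $z\in\mu_N$.
\end{defi}

By Lemma~\ref{fourier}, a coined walk is periodic on $C_N$ if and only if $(0,\alpha)$ is $N$-admissible.

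\begin{lem}\label{key}
Let $N\ge3$ and $\zeta=\zeta_N$, and let $(B,\alpha)$ be $N$-admissible.
Then $B,\alpha\in F$, and the following hold.
\begin{enumerate}
\item $B(1-\zeta)^2$ and $\alpha(1-\zeta)(1-\zeta^2)$ are algebraic integers.
\item If $B=0$, then $\alpha(1-\zeta^2)$ is an algebraic integer.
\item $|\sigma B|+2|\sigma\alpha|\cos\frac{\pi}{N}\le2$ for every $\sigma\in\G$.
\end{enumerate}
\end{lem}

\begin{proof}
Direct calculation gives
\begin{align*}
x(\zeta)-(\zeta+\zeta^{-1})x(1)+x(\zeta^{-1})&=-\zeta^{-1}(1-\zeta)^2B,\\
x(\zeta)-(1+\zeta^{-1})x(1)+\zeta^{-1}x(\zeta^{-1})&=\zeta^{-2}(1-\zeta)(1-\zeta^2)\alpha .
\end{align*}
The left-hand sides are algebraic integers of $F$.
This proves $B,\alpha\in F$ and (i).
If $B=0$, then $x(1)-\zeta x(\zeta)=\alpha(1-\zeta^2)$, which proves (ii).

For $\sigma\in\G$, put $x^\sigma(z)=\sigma B+(\sigma\alpha)z+\ol{\sigma\alpha}\,z^{-1}$.
Then
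\begin{equation}\label{galois}
\sigma(x(z))=x^\sigma(\sigma z)\qquad(z\in\mu_N).
\end{equation}
Since $\sigma$ permutes $\mu_N$ and preserves $\K$, we have $|x^\sigma(z)|\le2$ for all $z\in\mu_N$.
Choose $z\in\mu_N$ such that the argument of $(\sigma\alpha)z$ is within $\pi/N$ of $0$ if $\sigma B\ge0$, and within $\pi/N$ of $\pi$ otherwise.
This gives (iii).
\end{proof}

\section{Cycles of length $7$, $9$ and at least $11$}

From here to the end of Section~\ref{s:pst}, we assume $B=0$ and $0<\rho<1$.
Then $x(-z)=-x(z)$.
Hence, if we put
\[
m=\tfrac12\lcm(2,N),
\]
then $(0,\alpha)$ is $N$-admissible if and only if it is $2m$-admissible.
The lengths $2,3,4,5,6,8,10$ are exactly those with $m\le5$.
The other lengths are excluded by the norm of one auxiliary number.

\begin{lem}\label{eta}
Let $m\ge4$, and let $(0,\alpha)$ be $2m$-admissible.
Then
\[
\eta=|1-\zeta_m|^4\,\rho(1-\rho)
\]
is a nonzero algebraic integer.
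Moreover, for every $\sigma\in\G$ we have
\[
0<\sigma\rho\le\frac{1}{\cos^2(\pi/2m)}
\qquad\text{and}\qquad
|\sigma(\rho(1-\rho))|\le\frac14 .
\]
\end{lem}

\begin{proof}
Put $\kappa=|1-\zeta_m|^2$.
By Lemma~\ref{key}~(ii), the number $\kappa\rho=|\alpha(1-\zeta_m)|^2$ is an algebraic integer.
Hence so are $\kappa-\kappa\rho$ and $\eta=\kappa\rho(\kappa-\kappa\rho)$.
We have $\eta\ne0$ since $0<\rho<1$.

The bounds on $\sigma\rho=|\sigma\alpha|^2$ follow from Lemma~\ref{key}~(iii).
As $m\ge4$, they give $\sigma\rho\le4-2\sqrt2<\frac65$.
Finally, $|s(1-s)|\le\frac14$ for all $s\in[0,\frac65]$.
\end{proof}

\begin{pro}\label{large}
If $0<|\alpha|<1$ and $(0,\alpha)$ is $N$-admissible, then $N\in\{2,3,4,5,6,8,10\}$.
\end{pro}

\begin{proof}
Suppose that $m\ge6$.
By Lemma~\ref{facts}~(i), Lemma~\ref{eta} and \eqref{hvalues}, we have
\[
1\le\gm(\eta)\le\frac{h(m)^4}{4}<1,
\]
which is a contradiction.
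\end{proof}

\section{Cycles of length $5$, $8$ and $10$}

For $m=4$ and $m=5$, the inequality used above is almost an equality, and it determines the coin.
We find first the modulus of $\alpha$ and then its argument.

\begin{lem}\label{modulus}
Let $m\in\{4,5\}$, and let $(0,\alpha)$ be $2m$-admissible.
Then $\rho=\frac12$ if $m=4$, and $\rho=(5\pm\sqrt5)/10$ if $m=5$.
\end{lem}

\begin{proof}
Let $m=4$.
By Lemma~\ref{eta}, the number $\eta=4\rho(1-\rho)$ is a nonzero algebraic integer whose conjugates have absolute value at most $1$.
By Lemma~\ref{facts}~(i), they all have absolute value $1$.
Since $\eta>0$, we obtain $\eta=1$, that is, $\rho=\frac12$.

Let $m=5$.
Since $|1-\zeta_5|^4/5$ is a unit, $\eta'=5\rho(1-\rho)$ is a nonzero algebraic integer.
We have $\cos^2\frac{\pi}{10}=(5+\sqrt5)/8>\frac9{10}$, so $0<\sigma\rho<\frac{10}9$ for all $\sigma\in\G$.
Hence $-\frac{50}{81}<\sigma\eta'\le\frac54$, and
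\[
|\sigma(\eta'(\eta'-1))|\le\max\left\{\frac{50}{81}\cdot\frac{131}{81},\ \frac5{16}\right\}=\frac{6550}{6561}<1 .
\]
Lemma~\ref{facts}~(i) gives $\eta'=1$, that is, $\rho=(5\pm\sqrt5)/10$.
\end{proof}

\begin{pro}\label{middle}
The pair $(0,\alpha)$ is $8$-admissible if and only if $\alpha^4=\pm\frac14$.
It is $10$-admissible if and only if $\alpha^5\in i\R$ and $\rho=(5\pm\sqrt5)/10$.
\end{pro}

\begin{proof}
Let $m\in\{4,5\}$, let $p$ be the prime dividing $m$, and assume that $(0,\alpha)$ is $2m$-admissible.
By Lemma~\ref{modulus}, we have $\rho=|1-\xi|^{-2}$ for some primitive $m$-th root of unity $\xi$.
By Lemma~\ref{key}~(ii), the number $w=\alpha(1-\xi)$ is an algebraic integer of modulus $1$, so it is a root of unity.
Then $\omega=-\ol\alpha/\alpha=\xi w^{-2}$ is also a root of unity, and
\[
x(1)=\alpha(1-\omega)=w\,\frac{1-\omega}{1-\xi}
\]
is an algebraic integer.

Suppose that $\omega$ has order $k\ge2$.
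In a cyclotomic field containing $\xi$ and $\omega$, the norm of $1-\xi$ divides the norm of $1-\omega$.
By Lemma~\ref{facts}~(iii), it follows that $k$ is a power of $p$ and $h(k)\ge h(m)$.
Thus $k$ divides $m$.
So $\omega^m=1$ in every case, that is, $\ol\alpha^{\,m}=(-1)^m\alpha^m$.
Together with Lemma~\ref{modulus}, this is the stated condition.

Conversely, if $\alpha^4=\pm\frac14$, then $\alpha\in\mu_8/\sqrt2$.
The values of $x$ on $\mu_8$ are then
\begin{equation}\label{val8}
\sqrt2\cos\frac{k\pi}4\in\{0,\pm1,\pm\sqrt2\}\subset\K\qquad(k\in\Z).
\end{equation}
If $\alpha^5\in i\R$ and $\rho=(5\pm\sqrt5)/10$, then $\alpha\in i\sqrt\rho\,\mu_{10}$ and $2\sqrt\rho=1/\sin\frac{j\pi}5$ for some $j\in\{1,2\}$.
The values of $x$ on $\mu_{10}$ are then
\begin{equation}\label{val10}
\frac{\sin(k\pi/5)}{\sin(j\pi/5)}\in\left\{0,\pm1,\pm2\cos\frac{j\pi}5\right\}\subset\K\qquad(k\in\Z).
\end{equation}
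This completes the proof.
\end{proof}

\section{Cycles of length $2$, $3$, $4$ and $6$}

Among the remaining lengths, only $3$ and $6$ need an argument.
We use the classification of short vanishing sums of roots of unity, which goes back to Mann \cite{M} and Conway and Jones \cite{CJ}.
Such a sum is \emph{minimal} if no nonempty proper subsum vanishes.

\begin{lem}[{\cite[Theorem~3.1]{PR}}]\label{vanishing}
Up to multiplication by a root of unity, the minimal vanishing sums of at most six roots of unity are
\[
1+(-1),\qquad 1+\zeta_3+\zeta_3^2,\qquad 1+\zeta_5+\zeta_5^2+\zeta_5^3+\zeta_5^4,\qquad
\zeta_6+\zeta_6^{-1}+\zeta_5+\zeta_5^2+\zeta_5^3+\zeta_5^4 .
\]
\end{lem}

\begin{pro}\label{three}
The pair $(0,\alpha)$ is $3$-admissible if and only if either $\alpha^3\in i\R$ and $\sqrt{3\rho}\in\K$, or $\alpha\in\mu_6\cdot(3\pm i\sqrt{15})/6$.
In the first case the values of $x$ on $\mu_3$ are $0,\pm\sqrt{3\rho}$.
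In the second case they are $1$, $2\cos\frac{2\pi}5$, $2\cos\frac{4\pi}5$, up to a common sign.
\end{pro}

\begin{proof}
For every $\alpha$ we have
\begin{equation}\label{sums}
\sum_{z\in\mu_3}x(z)=0,\qquad\sum_{z\in\mu_3}x(z)^2=6\rho .
\end{equation}
The condition $\alpha^3\in i\R$ says that $x$ has a zero on $\mu_3$.
By \eqref{sums}, the other two values are then $\pm\sqrt{3\rho}$.
This settles the case where $x$ has a zero on $\mu_3$.

Assume that $(0,\alpha)$ is $3$-admissible and that $x$ has no zero on $\mu_3$.
Write $x(z)=u_z+u_z^{-1}$, and let $\mathcal M$ be the multiset of the six roots of unity $u_z^{\pm1}$ $(z\in\mu_3)$.
By \eqref{sums},
\begin{equation}\label{sums2}
\sum_{u\in\mathcal M}u=0,\qquad\sum_{u\in\mathcal M}u^2=6\rho-6<0 .
\end{equation}
By Lemma~\ref{vanishing}, the multiset $\mathcal M$ splits into minimal vanishing sums of sizes $(2,2,2)$, $(3,3)$ or $(6)$.
In the first case $\mathcal M=-\mathcal M$.
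Then the multiset of the three values of $x$ is invariant under negation, so it contains $0$, contrary to our assumption.
In the second case $\sum_{u\in\mathcal M}u^2=0$, contrary to \eqref{sums2}.

Hence $\mathcal M=w\cdot\{\zeta_6^{\pm1},\zeta_5^{\pm1},\zeta_5^{\pm2}\}$ for a root of unity $w$.
Then $\sum_{u\in\mathcal M}u^2=-2w^2$, so \eqref{sums2} gives $w=\pm1$ and $\rho=\frac23$.
Thus $x(z)=1$ for some $z\in\mu_6$.
This means $\re(\alpha z)=\frac12$, and hence $\alpha z=(3\pm i\sqrt{15})/6$.

Conversely, for $\alpha=(3\pm i\sqrt{15})/6$ the values of $x$ on $\mu_3$ are $1$ and $(-1\pm\sqrt5)/2$.
Multiplying $\alpha$ by an element of $\mu_6$ permutes these values up to a common sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{M1}]
By Lemma~\ref{fourier}, we have to decide when $(0,\alpha)$ is $N$-admissible.
Proposition~\ref{large} leaves the cases $m\le5$.
For $m=1$ and $m=2$, the claim follows from $x(\pm1)=\pm2\re\alpha$ and $x(\pm i)=\mp2\im\alpha$.
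The case $m=3$ is Proposition~\ref{three}, and the cases $m=4,5$ are Proposition~\ref{middle}.
\end{proof}

\begin{ex}
Let $\alpha=(3+i\sqrt{15})/6$ and $\beta=1/\sqrt3$.
The eigenvalues of $U_3$ are $\zeta_6^{\pm1}$, $\zeta_5^{\pm1}$ and $\zeta_5^{\pm2}$, so $U_3^{30}=I$.
On the other hand, $\alpha/\ol\alpha=(-1+i\sqrt{15})/4$ is not an algebraic integer.
Hence the argument of $\alpha$ is an irrational multiple of $\pi$.
\end{ex}

\section{Perfect state transfer}\label{s:pst}

In this section, we prove Theorem~\ref{M2}.
We show first that a transfer of a single state forces a relation for the whole operator.
We assume throughout that $N\ge3$ and $N\ne4$, so that $m\ge3$.

Let $\mathbb H=\R\cdot\SU(2)$ be the real algebra of quaternions, with the Euclidean norm $|M|=\sqrt{\det M}$.
For $M\in\mathbb H$, put $r(M)=\frac12\tr M\in\R$ and $M^\circ=M-r(M)I$.
If $M\in\SU(2)$, then
\begin{equation}\label{quat}
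|M^\circ|^2=1-r(M)^2,\qquad M^{-1}=r(M)I-M^\circ .
\end{equation}
For $z\in\C$, let $D(z)=\diag(z,\ol z)$.
The map $D$ is $\R$-linear, and $U(z)=D(z)H$ for $|z|=1$.

\begin{lem}\label{reduce}
Suppose that the walk transfers $0$ to $y$ at time $t$.
Then there are $t'\ge0$, $y'\in\Z_N$ with $2y'=0$, and $\varepsilon\in\{\pm1\}$ such that
\begin{equation}\label{scalar}
U(z)^{t'}=\varepsilon z^{y'}I\qquad(z\in\mu_N).
\end{equation}
Moreover, either $(t',y')=(t,y)$, or $t'\in\{t\pm1\}$ and $y'\in\{y\pm1\}$.
\end{lem}

\begin{proof}
By assumption, $U(z)^t\psi=z^y\psi'$ for all $z\in\mu_N$.
Choose $W_1,W_2\in\SU(2)$ with $W_1e_R=\psi'$ and $W_2\psi=e_R$, and put $V(w)=W_1D(w)W_2$ for $w\in\C$.
An element of $\SU(2)$ is determined by the image of one nonzero vector, so
\[
U(z)^t=V(z^y)\qquad(z\in\mu_N).
\]
Define $\R$-linear maps $f,g\colon\C\to\mathbb H$ by $f(z)=(D(z)H)^\circ$ and $g(w)=V(w)^\circ$.
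The map $f$ is injective, since $f(z)$ has the entry $z\beta$ and $\beta\ne0$.
By the Cayley--Hamilton theorem, $U(z)^t$ is a real linear combination of $I$ and $U(z)$.
Hence
\begin{equation}\label{parallel}
g(z^y)\in\R f(z)\qquad(z\in\mu_N).
\end{equation}

First, we assume that $g$ is not injective.
Since $V$ is injective and $\ker g=V^{-1}(\R I)$, we have $\ker g=\R w_0$ for some $w_0$ of modulus $1$.
Thus the image of $g$ is a line.
At most one pair $\pm z$ on the unit circle has $f(z)$ on this line.
For all other $z\in\mu_N$, the relation \eqref{parallel} gives $g(z^y)=0$, that is, $z^{2y}=w_0^2$.
As $z$ runs through $\mu_N$, its square runs through $\mu_m$.
So the homomorphism $\xi\mapsto\xi^y$ of $\mu_m$ takes the value $w_0^2$ at least $m-1$ times.
Since $m-1>m/2$, this homomorphism is trivial.
Hence $2y=0$ in $\Z_N$ and $w_0=\pm1$.
Then $V(1)=\varepsilon I$ with $\varepsilon\in\{\pm1\}$, and \eqref{scalar} holds with $(t',y')=(t,y)$.

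Next, we assume that $g$ is injective.
The set $\mu_N$ spans $\C$ over $\R$, so \eqref{parallel} shows that $f$ and $g$ have the same image.
Thus $g=f\circ\ell$ for an invertible map $\ell(w)=aw+b\ol w$, and $\ell(z^y)\in\R z$ for all $z\in\mu_N$.
We have $2y\ne0$ in $\Z_N$, since otherwise $\ell(1)\neq0$ would lie on all the lines $\R z$.
The condition that $\ol z\,\ell(z^y)$ is real reads
\[
az^{y-1}-\ol a z^{1-y}+bz^{-y-1}-\ol b z^{y+1}=0\qquad(z\in\mu_N).
\]
Since $2\ne0$ and $2y\ne0$ in $\Z_N$, neither of the first two exponents is congruent to either of the last two.
Distinct characters of $\mu_N$ are linearly independent.
Hence $a\ne0$ implies $2y=2$ and $a\in\R$, while $b\ne0$ implies $2y=-2$ and $b\in\R$.
As $4\ne0$ in $\Z_N$, exactly one of $a$ and $b$ is nonzero.
So there are $s\in\{\pm1\}$ and $c\in\R$ such that $2y=2s$ and
\[
g(w)=c\,f(w^s)\qquad(|w|=1).
\]

Every $\R$-linear functional on $\C$ vanishes somewhere on the unit circle.
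By \eqref{quat}, both $|f|$ and $|g|$ therefore have maximum $1$ there, and so $c=\pm1$.
By \eqref{quat} again, $r(V(w))$ and $r(U(w^s))$ have the same square on the unit circle.
Both are restrictions of $\R$-linear functionals, so $r(V(w))=\varepsilon\,r(U(w^s))$ for a fixed sign $\varepsilon$.
With $\delta=\varepsilon c\in\{\pm1\}$, we obtain
\[
V(w)=\varepsilon\,U(w^s)^{\delta}\qquad(|w|=1).
\]
Put $y'=y-s$.
For $z\in\mu_N$ we have $z^{y'}=\pm1$ and $z^{sy}=z^{y'}z$.
Hence $U(z)^t=V(z^y)=\varepsilon z^{y'}U(z)^\delta$, and \eqref{scalar} holds with $t'=t-\delta$.
\end{proof}

It remains to exclude a rotation of the cycle by half a turn.
This is where Theorem~\ref{M1} is used.

\begin{lem}\label{half}
If \eqref{scalar} holds with $2y'=0$, then $y'=0$ in $\Z_N$.
\end{lem}

\begin{proof}
Suppose that $N$ is even and $y'=N/2$.
The right-hand side of \eqref{scalar} is not constant, so $t'\ge1$.
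Then $U_N^{2t'}=I$, and Theorem~\ref{M1} gives $N\in\{6,8,10\}$.
Since $U(-z)=-U(z)$, we have $t'\equiv N/2\pmod2$.

Let $N\in\{6,10\}$.
Then $t'$ is odd, so no $U(z)$ with $z\in\mu_N$ has the eigenvalue $i$.
In other words, $x$ has no zero on $\mu_N$.
By \eqref{val10} and Proposition~\ref{three}, we are in the case (iv) of Theorem~\ref{M1}.
Then there are $z_1,z_2\in\mu_3$ such that $U(z_1)$ and $U(z_2)$ have the eigenvalues $\pm\zeta_6$ and $\pm\zeta_5$, respectively, with a common sign.
Since $z_1^3=z_2^3$, Equality~\eqref{scalar} gives $\zeta_6^{t'}=\zeta_5^{t'}$.
Hence $30$ divides $t'$, which is a contradiction.

Let $N=8$.
By \eqref{val8}, there is $z\in\mu_8$ with $x(z)=0$, $x(\zeta_8z)=\pm1$ and $x(\zeta_8^2z)=\pm\sqrt2$.
The eigenvalues of $U(\zeta_8^2z)$ are primitive eighth roots of unity, so $4$ divides $t'$.
Hence $U(z)^{t'}=I$, and \eqref{scalar} gives $U(\zeta_8z)^{t'}=-I$.
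This is impossible, because the eigenvalues of $U(\zeta_8z)$ lie in $\mu_6$ and $t'$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{M2}]
The walk commutes with translations, so we may take $v=0$.
By Lemmas~\ref{reduce} and~\ref{half}, a transfer implies (i) or (ii).
Conversely, (i) clearly gives a transfer.
We have
\[
U_N(e_v\otimes H^{-1}e_R)=e_{v+1}\otimes e_R,\qquad U_N(e_v\otimes H^{-1}e_L)=e_{v-1}\otimes e_L .
\]
Hence both $U_N$ and $U_N^{-1}$ move a suitable state at $v$ to either neighbor of $v$, and (ii) gives a transfer as well.
If $t\ge2$, then each of (i) and (ii) implies that the walk is periodic.
The last assertion now follows from Theorem~\ref{M1}.
\end{proof}

\begin{ex}\label{ex4}
The Hadamard coin corresponds to $\alpha=i/\sqrt2$.
On $\mu_4$ we have $x(\pm1)=0$ and $x(\pm i)=\mp\sqrt2$, so $U(z)^4=z^2I$.
This is the known perfect state transfer between antipodal vertices of $C_4$ at time $4$; see \cite{KT}.
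\end{ex}

\section{General two-state walks}

We now turn to Theorem~\ref{M3}.
The new situation is that the trace has a nonzero constant term, and the following proposition deals with it.

\begin{pro}\label{general}
If $(B,\alpha)$ is $N$-admissible and $B\alpha\ne0$, then $N\le8$.
\end{pro}

The proposition is the combination of Lemmas~\ref{even}, \ref{nine} and~\ref{odd} below.
In these lemmas, $(B,\alpha)$ is an $N$-admissible pair with $B\alpha\ne0$, and $\rho=|\alpha|^2$.

\subsection{Even lengths and length $9$}

\begin{lem}\label{even}
If $N$ is even, then $N\le8$.
\end{lem}

\begin{proof}
Suppose that $N\ge10$.
Two non-negative numbers with sum at most $2$ have product at most $1$.
So Lemma~\ref{key}~(iii) gives $2\cos\frac\pi N\cdot\gm(B\alpha)\le1$.
By Lemma~\ref{key}~(i), the number $B\alpha(1-\zeta_N)^3(1-\zeta_{N/2})$ is a nonzero algebraic integer.
Hence
\[
h(N)^3h(N/2)\ge2\cos\frac\pi N\ge2\cos\frac\pi{10}>1.9 .
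\]
If $N$ is not a power of $2$, then the left-hand side is at most $5^{1/4}$ by \eqref{hvalues}.
If $N$ is a power of $2$, then it is at most $h(16)^3h(8)=2^{5/8}$.
Both numbers are smaller than $1.6$, which is a contradiction.
\end{proof}

\begin{lem}\label{nine}
We have $N\ne9$.
\end{lem}

\begin{proof}
Suppose that $N=9$, and put $\zeta=\zeta_9$.
By Lemma~\ref{key}~(i), the product $B(1-\zeta)^2\,|\alpha(1-\zeta)(1-\zeta^2)|^2$ is an algebraic integer.
By Lemma~\ref{facts}~(iii), it is a unit multiple of $\theta=3\rho B$.
So $\theta$ is a nonzero real algebraic integer.

Let $\sigma\in\G$ and $b=|\sigma B|$.
Since $\cos^2\frac\pi9>\frac78$, Lemma~\ref{key}~(iii) gives $0<b<2$ and $\sigma\rho<\frac27(2-b)^2$.
The function $b(2-b)^2$ increases on $[0,\frac23]$ and decreases on $[\frac23,2]$.
Hence
\begin{equation}\label{theta}
0<|\sigma\theta|<\frac67\,b(2-b)^2\le\frac67\cdot\frac{32}{27}=\frac{64}{63}.
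\end{equation}
Thus all conjugates of $\theta^2-1$ lie in $(-1,1)$, and so $\theta=\pm1$.

Now \eqref{theta} gives $b(2-b)^2>\frac76$.
This fails at $b=\frac13$ and at $b=1$, so $\frac13<b<1$.
Since $\sigma\rho>0$, the number $\sigma B$ has the same sign as $\theta$.
Hence all conjugates of $3B-2\theta$ lie in $(-1,1)$.
As $3B=\sum_{z\in\mu_3}x(z)$ is an algebraic integer, we obtain $B=\pm\frac23$.
But then
\[
\gm\bigl(B(1-\zeta)^2\bigr)=\tfrac23\cdot3^{1/3}<1,
\]
which contradicts Lemma~\ref{key}~(i).
\end{proof}

\subsection{Odd lengths at least $11$}\label{s:odd}

For odd lengths we use the method of Beukers and Smyth \cite{BS}.
A suitable automorphism acts on the eigenvalues as a simple polynomial map, and this produces a second equation of small degree.
Recall that a nonzero Laurent polynomial with exponents in $[-j,j]$ has at most $2j$ nonzero roots.

\begin{lem}\label{odd}
If $N$ is odd, then $N\le9$.
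\end{lem}

\begin{proof}
Suppose that $N\ge11$.
Let $Z=\{z\in\mu_N\mid x(z)\ne0\}$, so that $|Z|\ge N-2\ge9$.
For $z\in Z$, write $x(z)=u_z+u_z^{-1}$ with a root of unity $u_z$.
Let $2^a$ be the largest power of $2$ that divides the order of some $u_z$.
For an odd integer $k$ and $j\in\{1,2\}$, let $\sigma_{k,j}\in\G$ be the automorphism that raises roots of unity of $2$-power order to the $k$-th power, and those of odd order to the $j$-th power.
By \eqref{galois}, for $\sigma=\sigma_{k,j}$ we have $\sigma(x(z))=x^\sigma(z^j)$ on $\mu_N$.

First, let $a\le1$, and take $\sigma=\sigma_{1,2}$.
Each $u_z$ is a root of unity of odd order up to sign, so $\sigma u_z=\pm u_z^2$.
Hence every $z\in Z$ is a root of one of the two Laurent polynomials
\[
x^\sigma(z^2)\pm\bigl(x(z)^2-2\bigr).
\]
Their exponents lie in $[-2,2]$, and their coefficients of $z$ are $\pm2B\alpha\ne0$.
Thus $|Z|\le8$, which is a contradiction.

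Next, let $a\ge2$, and take $\sigma=\sigma_{1+2^{a-1},1}$.
Then $\sigma u_z=-u_z$ if $2^a$ divides the order of $u_z$, and $\sigma u_z=u_z$ otherwise.
So every $z\in Z$ is a root of $x^\sigma+x$ or of $x^\sigma-x$.
One of these has more than two roots, and hence it vanishes identically.
It is not $x^\sigma-x$, by the choice of $a$.
Therefore $x^\sigma=-x$, and $2^a$ divides the order of $u_z$ for every $z\in Z$.

If $a=2$, take $\sigma=\sigma_{1,2}$.
Each $-u_z^2$ has odd order, so $\sigma(u_z^2)=-u_z^4$.
This gives
\[
x^\sigma(z^2)^2-4x(z)^2+x(z)^4=0\qquad(z\in Z).
\]
The left-hand side has exponents in $[-4,4]$, and its coefficient of $z^3$ is $4B\alpha^3\ne0$.
Again $|Z|\le8$, which is a contradiction.

If $a\ge3$, take $\sigma=\sigma_{1+2^{a-2},1}$.
Then $\sigma u_z=\pm iu_z$, so $x^\sigma(z)^2+x(z)^2=4$ for all $z\in Z$.
Since $|Z|>4$, this holds identically.
The coefficients of $z^2$ and $z$ give $\sigma\alpha=\pm i\alpha$ and $(\sigma B)(\sigma\alpha)+B\alpha=0$.
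Hence $B=\mp i\,\sigma B$, which is impossible for nonzero real numbers $B$ and $\sigma B$.
\end{proof}

\subsection{Proof of Theorem~\ref{M3}}

We begin with the walk that realizes the length $7$.

\begin{ex}\label{seven}
Let $c_j=\zeta_7^j+\zeta_7^{-j}$, and put
\[
x(z)=\frac{z+z^{-1}-c_1}{c_2-c_1}.
\]
The rules $c_jc_k=c_{j+k}+c_{j-k}$ and $c_j=c_{7-j}$ give $c_2(c_2-c_1)=2-c_1$ and $-c_3(c_2-c_1)=c_3-c_1$.
Hence
\[
x(1)=c_2,\qquad x(\zeta_7^{\pm1})=0,\qquad x(\zeta_7^{\pm2})=1,\qquad x(\zeta_7^{\pm3})=-c_3,
\]
and all these values lie in $\K$.
Moreover, $x(-1)=1.91\ldots<2$.
So we can choose real numbers $\phi_1,\phi_2$ with $2\cos(\phi_1+\phi_2)=x(1)$ and $-2\cos(\phi_1-\phi_2)=x(-1)$.
Consider the split-step walk
\[
U(z)=
\begin{pmatrix}z\cos\phi_2&\sin\phi_2\\-\sin\phi_2&z^{-1}\cos\phi_2\end{pmatrix}
\begin{pmatrix}\cos\phi_1&\sin\phi_1\\-\sin\phi_1&\cos\phi_1\end{pmatrix}.
\]
Its determinant is $1$.
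Its trace $(z+z^{-1})\cos\phi_1\cos\phi_2-2\sin\phi_1\sin\phi_2$ agrees with $x(z)$ at $z=\pm1$, and hence everywhere.
The eigenvalues of $U_7$ therefore have orders $7$, $4$, $6$ and $14$, and $U_7^{84}=I$.
By Proposition~\ref{general}, this walk is not periodic on $C_9$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{M3}]
For $N\in\{2,3,4,5,6,8,10\}$, Theorem~\ref{M1} provides a coined walk that is periodic on $C_N$ and not on $C_7$.
For $N=7$, we have Example~\ref{seven}.

Conversely, let $U(z)$ be a two-state walk that is periodic on $C_N$ but not on all cycles.
The Laurent polynomial $\det U(z)$ has modulus $1$ on the unit circle, so it is a monomial.
After multiplying $U(z)$ by a scalar, we may assume that $\det U(z)=z^d$ with $|d|\le2$.
For $|w|=1$, the matrix $w^{-d}U(w^2)$ lies in $\SU(2)$.
Hence its trace
\[
X(w)=w^{-d}\tr U(w^2)
\]
takes values in $[-2,2]$ on the unit circle.
By Lemma~\ref{fourier}, the walk is periodic on a cycle $C_n$ if and only if $X(w)\in\K$ for all $w\in\mu_{2n}$.
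In particular, $X$ is not constant.

The exponents of $X$ lie in $\{-2-d,\,-d,\,2-d\}$.
Since $X$ is real on the unit circle, its coefficients of $w^j$ and $w^{-j}$ are complex conjugates.
This excludes $d=\pm2$, and there is $\alpha\ne0$ such that one of the following holds:
\begin{itemize}
\item $d=\pm1$, $X(w)=\alpha w+\ol\alpha w^{-1}$, and $(0,\alpha)$ is $2N$-admissible;
\item $d=0$, $X(w)=B+\alpha w^2+\ol\alpha w^{-2}$ with $B\in\R$, and $(B,\alpha)$ is $N$-admissible.
\end{itemize}
We put $B=0$ in the first case.
If $B\ne0$, then $N\le8$ by Proposition~\ref{general}.

Let $B=0$.
Then $|\alpha|\le1$, because $|X|\le2$ on the unit circle.
If $|\alpha|=1$, then $X(1)=\alpha+\alpha^{-1}\in\K$ shows that $\alpha$ is a root of unity.
In this case $X(w)\in\K$ for every root of unity $w$, and the walk is periodic on all cycles, contrary to our assumption.
Hence $0<|\alpha|<1$.
By Proposition~\ref{large}, either $2N$ or $N$ lies in $\{2,3,4,5,6,8,10\}$.
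In every case we obtain $N\le8$ or $N=10$.
\end{proof}

\end{document}
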